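# Which conditioned BGW trees grow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the offspring distributions whose size-conditioned Bienaymé–Galton–Watson trees can be realized as an increasing sequence of subsets of the Ulam–Harris tree. This is possible if and only if, for all $\ell$ and $K$, the probability that the root has at most $K$ children, the first $\ell$ of which are leaves, is non-increasing in the size. No moment or aperiodicity assumption is made.

Fleurat proved that log-concavity is sufficient and asked whether it is necessary. It is not: there are counterexamples supported on $\{0,1,2,3\}$, and strictly log-convex ones. As an application of the criterion, we show that growth forces the existence of a critical tilt with tail $O(e^{-c\sqrt k})$, apart from the trivial case of paths, and that the exponent $1/2$ is optimal.

## 1 Introduction

Can a random tree with $n+1$ vertices be obtained by adding a leaf to a random tree with $n$ vertices? Luczak and Winkler [LW04] showed that it can for uniform subtrees of the infinite $d$-ary tree. Janson [Jan06] showed that it cannot for general conditioned Bienaymé–Galton–Watson (BGW) trees, and asked which offspring distributions allow it. The most general positive result we know of is due to Fleurat [Fle24] and covers log-concave distributions.

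This paper gives a necessary and sufficient condition, for the order relation used in [Fle24].

### 1.1 Context

**Plane trees and growth.** Let $\mathbb U=\bigcup_{h\ge0}\{1,2,\dots\}^h$ be the Ulam–Harris tree, with root $\varnothing$. A *plane tree* is a finite non-empty set $T\subset\mathbb U$ containing the parent and the left siblings of each of its non-root vertices. We write $k_u(T)$ for the number of children of $u$ in $T$.

An *offspring distribution* is a probability measure $\mu$ on $\mathbb Z_+=\{0,1,\dots\}$ with $0<\mu(0)<1$. It gives $T$ the weight $\prod_{u\in T}\mu(k_u(T))$. Let $\mathcal N_\mu$ be the set of sizes of trees with positive weight. For $n\in\mathcal N_\mu$, normalizing the weights of the trees with $n$ vertices gives a probability measure $\mathbf{BGW}^\mu_n$.

We say that $\mu$ *grows* if these measures admit a coupling $(\mathrm T_n)_{n\in\mathcal N_\mu}$ that is increasing for inclusion in $\mathbb U$. Such a coupling can always be taken to be Markov.

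**Earlier results.** For the weaker order in which a leaf may be inserted anywhere among its siblings, increasing couplings were obtained for binomial distributions in [LW04] and for Poisson distributions by Lyons, Peled and Schramm [LPS08].

Fleurat [Fle24, Theorems 1 and 2] proved that $\mu$ grows if it is *log-concave*, meaning that it has no internal zeros and $\mu(k)^2\ge\mu(k-1)\mu(k+1)$. He proved the same when $\mu$ is supported on $d\mathbb Z_+$ and log-concave along it. By Janson's example, log-concavity is necessary when the support is $\{0,1,2\}$. Problem 1 of [Fle24] asks whether it is necessary in general. A continuum counterpart of these couplings is studied in [CFT25].

### 1.2 Main results

**The criterion.** For $\ell,K\ge0$, let
$$D_{\ell,K}=\{T:\ k_\varnothing(T)\le K\ \text{ and }\ (i,1)\notin T\text{ for }1\le i\le \ell\}.$$
Thus the root has at most $K$ children, and those among the first $\ell$ that exist are leaves. We set $D_{\ell,\infty}=\bigcup_KD_{\ell,K}$.

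**Theorem 1.** *An offspring distribution $\mu$ grows if and only if, for all integers $\ell,K\ge0$, the map $n\mapsto\mathbf{BGW}^\mu_n(D_{\ell,K})$ is non-increasing on $\mathcal N_\mu$.*

These probabilities are explicit. By the Otter–Dwass formula, for $n>\ell$,
$$\mathbf{BGW}^\mu_{n+1}(D_{\ell,K})=\frac{(n+1)\,\mu(0)^\ell}{(n-\ell)\,\mu^{*(n+1)}(n)}\sum_{k=\ell+1}^{K}(k-\ell)\,\mu(k)\,\mu^{*(n-\ell)}(n-k).$$
For $n\le\ell$, only the star can contribute. Strassen's general criterion requires an inequality for every set of trees of a given size. Theorem 1 keeps $O(n^2)$ inequalities at size $n$, all involving only the first two generations.

**Two explicit families.** In the next two results the criterion reduces to a condition in closed form. The first contains [Fle24, Theorem 1] as the case $p=0$.

**Theorem 2.** *Let $\nu$ be a log-concave offspring distribution, let $0\le p<1$, and let $\mu=(1-p)\nu+p\delta_1$. Then $\mu$ grows if and only if $\mu(1)\mu(3)\le2\mu(2)^2$.*

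Log-concavity would require this inequality without the factor $2$. For instance,
$$(\mu(0),\mu(1),\mu(2),\mu(3))=\tfrac15(1,2,1,1)$$
grows and is not log-concave. Fleurat's problem therefore has a negative answer.

**Theorem 3.** *Let $\nu$ be a probability measure on $\{1,2,\dots\}$ with $0<\nu(1)<1$. The following are equivalent.*

1. *The distribution $p\delta_0+(1-p)\nu$ grows for every $p\in(0,1)$.*
2. *The sequence $(\nu(k))_{k\ge1}$ is positive and log-convex, and $\nu^{*2}(k)/\nu(k)$ is non-decreasing in $k$.*

Take for example the negative binomial distribution $\mu(k)\propto\binom{k+\alpha-1}{k}q^k$ with $0<\alpha<1$, which is strictly log-convex at every index. If $\nu$ is $\mu$ conditioned to be positive, then $\nu^{*2}(k)/\nu(k)$ is a positive multiple of $\prod_{i=0}^{k-1}\frac{i+2\alpha}{i+\alpha}-2$, which increases. The case $\alpha\ge1$ being log-concave, every negative binomial distribution grows.

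**Application to tails.** A *tilt* of $\mu$ is a probability measure proportional to $(x^k\mu(k))_k$ for some $x>0$. It defines the same conditioned trees. It is *critical* if it has mean one.

**Theorem 4.**

1. *If $\mu$ grows and is not supported on $\{0,1\}$, then it has a critical tilt $\pi$, and $\pi(k)=O(e^{-c\sqrt k})$ for some $c>0$.*
2. *There is a critical offspring distribution that grows and satisfies $\mu(k)\ge e^{-C\sqrt k}$ for some $C$ and all $k\ge1$.*

In particular, growth never occurs for critical distributions with infinite variance, nor in the condensation regime.

### 1.3 Perspectives

For the weaker order, in which leaves may be inserted anywhere, Theorem 1 gives a sufficient condition. We do not obtain a characterization there.

It would also be interesting to know whether, for distributions supported in $\{0,\dots,\Delta\}$, the criterion need only be checked up to a size depending on $\Delta$.

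### 1.4 Organization of the paper

Section 2 concerns random compositions and contains the main new argument, Proposition 2.3. The passage from trees to compositions and the use of shifted weights come from [LW04, Fle24]. The method of [Fle24] requires every shifted model to grow, and Proposition 2.3 removes this requirement. Section 3 proves Theorem 1, Section 4 proves Theorems 2 and 3, and Section 5 proves Theorem 4.

## 2 Comparing random compositions

For random elements of a finite poset, write $X\le_{\rm st}Y$ if they can be coupled so that $X\le Y$. By Strassen's theorem [Str65], this holds if and only if $\mathbf P(X\in D)\ge\mathbf P(Y\in D)$ for every down-set $D$. Ordered couplings of consecutive terms of a sequence can be glued into an increasing Markov chain.

### 2.1 The model

Fix $d\ge1$ and a positive sequence $A=(A_n)_{n\ge0}$ with $A_0=1$. Put $r_n=A_n/A_{n-1}$, so that $A$ is log-convex exactly when $(r_n)$ is non-decreasing.

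We encode compositions by words $c=(m_1,\dots,m_k)$ with letters in $\mathbb Z_+$ and length $k\in d\mathbb Z_+$. The *rank* of $c$ is $|c|=k/d+\sum_i m_i$. We write $c\le c'$ if $k\le k'$ and $m_i\le m_i'$ for all $i\le k$. The words of length at most $K$ form a down-set $L_K$.

For a non-negative sequence $a=(a_k)_{k\ge0}$ and a set of words $D$, let
$$\omega^a(c)=a_k\prod_{i=1}^kA_{m_i},\qquad \omega_n^a(D)=\sum_{c\in D,\ |c|=n}\omega^a(c),\qquad a^{+\ell}=(a_{\ell+k})_{k\ge0}.$$
For every $k\ge1$, let $Q^k_n$ be the probability measure on $\{m\in\mathbb Z_+^k:\sum m_i=n\}$ proportional to $\prod_iA_{m_i}$.

### 2.2 A fixed number of parts

We begin with a variant of [LW04, Lemma 3.1].

**Lemma 2.1.** *Let $x,y$ be non-negative sequences whose convolution $z=x*y$ is positive. Let $(I_n,J_n)$ take the value $(i,j)$ with probability $x_iy_j/z_n$, for $i+j=n$.*

1. *If $x_{i+1}z_n\le x_iz_{n+1}$ for $0\le i\le n$, then $J_n\le_{\rm st}J_{n+1}$.*
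2. *If $I_n\le_{\rm st}I_{n+1}$ and $J_n\le_{\rm st}J_{n+1}$, then $(I_n,J_n)\le_{\rm st}(I_{n+1},J_{n+1})$.*

*Proof.* In the first case, $\mathbf P(J_{n+1}=j)\le\mathbf P(J_n=j)$ for every $j\le n$. In the second, $I_n\le_{\rm st}I_{n+1}\le_{\rm st}I_n+1$, and the quantile coupling realizes both inequalities at once. ∎

Efron [Efr65] proved that $Q_n^k$ is stochastically increasing in $n$ when $A$ is log-concave. We need this conclusion for log-convex $A$, where it can fail. The ratio $h_k$ in the next proof is used in [RCG18] to detect such failures.

**Proposition 2.2.** *Suppose that $A$ is log-convex and that $A_n=\sum_{m=1}^nF_mA_{n-m}$ for $n\ge1$, where $(F_n/A_n)_{n\ge1}$ is non-negative and non-increasing. Then $Q^k_n$ is stochastically increasing in $n$, for every $k\ge1$.*

*Proof.* We first show that $h_k(n)=A^{*k}_n/A_n$ is non-decreasing in $n$. For $n\ge1$, let $V_n$ take the value $j\in\{0,\dots,n-1\}$ with probability $F_{n-j}A_j/A_n$. For $1\le m\le n$ we have
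$$F_{m+1}\le r_{m+1}F_m\le r_{n+1}F_m,$$
so Lemma 2.1(1) gives $V_n\le_{\rm st}V_{n+1}$. The generating functions satisfy $A=1+FA$, hence $A^k=A^{k-1}+FA^k$. This reads
$$h_k(n)=h_{k-1}(n)+\mathbf E[h_k(V_n)],\qquad n\ge1,\ k\ge2.$$

We have $h_1\equiv1$. Suppose that $h_{k-1}$ is non-decreasing. The identity gives $h_k(1)\ge h_k(0)$. If $h_k$ is non-decreasing on $\{0,\dots,n\}$ with $n\ge1$, it also gives $h_k(n+1)\ge h_k(n)$. So every $h_k$ is non-decreasing.

We now prove the proposition by induction on $k$, the case $k=1$ being trivial. Let $X^n\sim Q^k_n$. For $i\le n$,
$$A^{*k}_{n+1}/A^{*k}_n\ge r_{n+1}\ge r_{i+1}.$$
By Lemma 2.1(1) with $x=A$ and $y=A^{*(k-1)}$, the variable $n-X_1^n$ is stochastically increasing in $n$.

Given $n-X^n_1=j$, the vector $(X_2^n,\dots,X_k^n)$ has law $Q_j^{k-1}$. By the induction hypothesis, $X_2^n$ is therefore stochastically increasing. By exchangeability, so is $X_1^n$. Lemma 2.1(2) now gives an ordered coupling of the pairs $(X_1^n,n-X_1^n)$. The induction hypothesis extends it to the remaining coordinates. ∎

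### 2.3 Key proposition

**Proposition 2.3.** *Suppose that $Q^k_s$ is stochastically increasing in $s$ for every $k$. Let $r>0$ and $n\ge0$, and suppose that*
$$\omega^{a^{+\ell}}_{j+1}(L_K)\le r\,\omega^{a^{+\ell}}_j(L_K)\quad\text{for all }\ell,K\in d\mathbb Z_+\text{ and }j\ge0\text{ with }j+\ell/d\le n.\tag{2.1}$$
*Then $\omega^a_{n+1}(D)\le r\,\omega^a_n(D)$ for every down-set $D$.*

*Proof.* We use strong induction on $n$, for all sequences $a$ simultaneously. We may work in the finite poset of words of rank at most $n+1$. For a function $\varphi$ on this poset, put
$$e(\varphi)=\sum_{|c|=n+1}\omega^a(c)\varphi(c)-r\sum_{|c|=n}\omega^a(c)\varphi(c),$$
and write $e(D)=e(\mathbf 1_D)$. By (2.1), $e(L_K)\le0$ for all $K\in d\mathbb Z_+$. We prove the following by descending induction on $K\in\{0,d,\dots,d(n+1)\}$:
$$(\mathcal S_K)\qquad e(D)\le0\ \text{ for every down-set }D\supseteq L_K.$$
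For $K=d(n+1)$, the set $L_K$ is the whole poset, so $(\mathcal S_K)$ holds. Every non-empty down-set contains $L_0$, so $(\mathcal S_0)$ is the desired conclusion.

Assume $(\mathcal S_K)$ for some $K\ge d$, and let $D\supseteq L_{K-d}$ be a down-set.

*Averaging.* Write each word of length at least $K$ as a concatenation $pq$, where $p$ has length $K$. Let $s(p)$ be the sum of the letters of $p$. Define
$$\varphi(pq)=Q^K_{s(p)}\bigl(\{p':p'q\in D\}\bigr),\qquad\varphi=1\text{ on }L_{K-d}.$$
Once $s(p)$ and $q$ are fixed, the rank of $pq$ is fixed and $\omega^a(pq)$ is proportional to $Q^K_{s(p)}(p)$. Hence $e(\varphi)=e(D)$.

The function $\varphi$ is non-increasing. Indeed, if $pq\le\tilde p\tilde q$, then $s(p)\le s(\tilde p)$. We can therefore couple $p'\sim Q^K_{s(p)}$ and $\tilde p'\sim Q^K_{s(\tilde p)}$ so that $p'\le\tilde p'$, and then $\tilde p'\tilde q\in D$ implies $p'q\in D$.

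For $0<\theta<1$, the set $\{\varphi>\theta\}$ is thus a down-set containing $L_{K-d}$, and
$$e(D)=\int_0^1e(\{\varphi>\theta\})\,d\theta.$$
It suffices to treat these level sets. So we may assume that whether $pq\in D$ depends only on $s(p)$ and $q$. In particular, $D$ contains either all or none of the words of length $K$ and rank $n+1$.

*First case: it contains all of them.* Every word of length $K$ in our poset lies below one of these words. Hence $D\supseteq L_K$, and $(\mathcal S_K)$ applies.

*Second case: it contains none.* For $p$ of length $K$, the set $D_p=\{q:pq\in D\}$ is a down-set, and it is empty if $|p|=n+1$. Therefore
$$e(D)=e(L_{K-d})+\sum_{p\in\mathbb Z_+^K,\ |p|\le n}\ \prod_{i=1}^KA_{p_i}\,\Bigl[\omega^{a^{+K}}_{n+1-|p|}(D_p)-r\,\omega^{a^{+K}}_{n-|p|}(D_p)\Bigr].$$
Since $|p|\ge K/d\ge1$, hypothesis (2.1) for $(a,n)$ implies the same hypothesis for $(a^{+K},n-|p|)$, and $n-|p|<n$. Each bracket is non-positive by the induction on $n$. (For $n=0$ the sum is empty.) Thus $e(D)\le0$, which proves $(\mathcal S_{K-d})$. ∎

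## 3 Growth of conditioned trees I: the general criterion

### 3.1 From trees to compositions

Let $d$ be the least positive element of the support of $\mu$. Suppose for now that the support is contained in $d\mathbb Z_+$. We use the weights $w_k=\mu(k)/\mu(0)$, which define the same conditioned trees and satisfy $w_0=1$.

A tree of positive weight has $dn+1$ vertices for some $n\ge0$, which we call its *rank*. Let $A_n>0$ be the total $w$-weight of the trees of rank $n$, and let $P_n=\mathbf{BGW}^\mu_{dn+1}$.

Let $c(T)=(m_1,\dots,m_k)$ list the ranks of the subtrees rooted at the children of the root. Then $|c(T)|$ is the rank of $T$. The product form of the weights shows that, under $P_n$, the word $c(T)$ has law $\omega^w(\cdot)/A_n$ on the words of rank $n$. Given this word, the subtrees are independent with laws $P_{m_1},\dots,P_{m_k}$.

Let $\ell,K\in d\mathbb Z_+$ and $j\ge0$. A tree of rank $j+\ell/d$ lies in $D_{\ell,\ell+K}$ exactly when its word consists of $\ell$ zeros followed by a word of $L_K$ of rank $j$. Hence
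$$\omega_j^{w^{+\ell}}(L_K)=A_{j+\ell/d}\;P_{j+\ell/d}(D_{\ell,\ell+K}).\tag{3.1}$$

### 3.2 Proof of Theorem 1

Each $D_{\ell,K}$ is a down-set for inclusion, so the condition is necessary. Assume conversely that it holds. It then also holds for $K=\infty$.

*The support lies in $d\mathbb Z_+$.* Otherwise, let $q>d$ be its least element not divisible by $d$. In a tree of positive weight with $q+1$ vertices, the offspring numbers sum to $q$. One of them is not divisible by $d$ and so equals $q$, and the tree is a star. Thus $\mathbf{BGW}^\mu_{q+1}(D_{0,d})=0$. But arbitrarily large complete $d$-ary trees have positive weight and lie in $D_{0,d}$, a contradiction.

*Proposition 2.2 applies.* For $n\ge1$, a tree of rank $n$ lies in $D_{d-1,d}$ exactly when its word is $(0,\dots,0,n-1)$, of length $d$. So $P_n(D_{d-1,d})=w_d/r_n$, and $A$ is log-convex.

For $n\ge1$, let $F_n=A_nP_n(D_{1,\infty})$. This is the weight of the trees of rank $n$ in which the first child of the root is a leaf. By assumption, $F_n/A_n$ is non-increasing. Cutting off the subtree above that child gives $A_n=\sum_{m=1}^nF_mA_{n-m}$.

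*The words can be coupled.* If $j+\ell/d\le n$, then (3.1) and the assumption give
$$\omega^{w^{+\ell}}_{j+1}(L_K)\le r_{j+1+\ell/d}\;\omega_j^{w^{+\ell}}(L_K)\le r_{n+1}\,\omega_j^{w^{+\ell}}(L_K).$$
Proposition 2.3 with $r=r_{n+1}$ yields $P_{n+1}(c(T)\in D)\le P_n(c(T)\in D)$ for every down-set $D$. By Strassen's theorem, the words under $P_n$ and $P_{n+1}$ admit a coupling $c\le c'$.

*The trees can be coupled.* This step follows [Fle24, §3.2]. Suppose that $P_0,\dots,P_n$ have an increasing coupling. Take independent copies $(\mathrm T^{(i)}_m)_{m\le n}$ of it, for $i\ge1$, independent of $(c,c')$.

All letters of $c=(m_i)$ and $c'=(m'_i)$ are at most $n$. Attaching the trees $\mathrm T^{(i)}_{m_i}$ to a root gives a tree of law $P_n$. Attaching the trees $\mathrm T^{(i)}_{m'_i}$ gives a tree of law $P_{n+1}$ that contains it. Induction on $n$ completes the proof. ∎

## 4 Growth of conditioned trees II: explicit families

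### 4.1 A convenient form of the criterion

In this section $\mu$ has no internal zeros, so $d=1$. Let $\Phi_\ell(s)=\sum_kw_{\ell+k}s^k$. The series $B(s)=\sum_nA_ns^{n+1}$ satisfies $B=s\,\Phi_0(B)$. Put
$$f_{n,k}=[s^n]B^k,\qquad Z^\ell_n=[s^n]\Phi_\ell(B)=\sum_{k\ge0}w_{\ell+k}f_{n,k},$$
so that $Z^0=A$. If $w_{\ell+1}>0$, then every $Z_n^\ell$ is positive. In that case, let $\kappa_n^\ell$ be a random variable equal to $k$ with probability $w_{\ell+k}f_{n,k}/Z_n^\ell$. Note that $\kappa_0^\ell=0$, and $\kappa^\ell_n\ge1$ for $n\ge1$.

**Corollary 4.1.** *The distribution $\mu$ grows if the following hold for every $\ell$ with $w_{\ell+1}>0$:*

- **(a)** *$Z_n^\ell/A_{n+\ell}$ is non-increasing in $n\ge0$;*
- **(b)** *$\kappa_n^\ell$ is stochastically increasing in $n\ge0$.*

*Proof.* By (3.1),
$$P_{n+\ell}(D_{\ell,\ell+K})=\frac{Z^\ell_n}{A_{n+\ell}}\,\mathbf P(\kappa_n^\ell\le K),$$
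which is non-increasing in $n\ge0$. If $w_{\ell+1}=0$, the left-hand side vanishes for $n\ge1$. For $d=1$, these are the only inequalities used in Section 3.2. ∎

Let $C^\ell=w*w^{+\ell}$. The identity $\Phi_\ell(B)=w_\ell+s\,\Phi_0(B)\Phi_{\ell+1}(B)$ gives
$$Z^\ell_{n+1}=\sum_{i+j=n}A_iZ^{\ell+1}_j=\sum_{k\ge0}C_k^{\ell+1}f_{n,k}.\tag{4.1}$$
For $m\ge1$ with $w_m>0$, put $S_m=\sum_{i=1}^{m-1}w_iw_{m-i}/w_m$. Then for $\ell\ge1$ and $w_{\ell+k}>0$,
$$\frac{C^\ell_k}{w_{\ell+k}}=1+S_{\ell+k}-\sum_{j=1}^{\ell-1}\frac{w_jw_{\ell+k-j}}{w_{\ell+k}}.\tag{4.2}$$
We will also use that $r_1=w_1\le w_1+w_2/w_1=r_2$ for all weights.

### 4.2 Proof of Theorem 2

*Necessity.* We have
$$A_2=w_1^2+w_2,\quad A_3=w_1^3+3w_1w_2+w_3,\quad F_2=w_2,\quad F_3=w_1w_2+w_3.$$
Hence $F_2A_3-F_3A_2=w_1(2w_2^2-w_1w_3)$. Growth forces this to be non-negative.

*Sufficiency.* An array is *TP2* if its entries and its $2\times2$ minors are non-negative. We use the following known fact [Fle24, §3.4], a special case of results of [PSZ23]: for log-concave weights, $(f_{n,k})_{n,k\ge1}$ is TP2.

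Write $w=\tilde w+\theta\delta_1$, with $\tilde w$ log-concave and $\theta\ge0$, and mark with a tilde the quantities built from $\tilde w$. From $B=s(\tilde\Phi_0(B)+\theta B)$ we get $B(s)=\tilde B(s/(1-\theta s))$. Thus
$$f_{n,k}=\sum_{j=1}^n\binom{n-1}{j-1}\theta^{n-j}\tilde f_{j,k},\qquad n,k\ge1.$$
Pascal's matrix is TP2, so $f$ is TP2 by the Cauchy–Binet formula. This remains true with row and column $0$ included, as their only non-zero entry is $f_{0,0}$.

Cauchy–Binet also gives, for non-negative sequences $u$ and $v$,
$$u_kv_{k'}\ge u_{k'}v_k\ \text{ for all }k<k'\quad\Longrightarrow\quad(fu)_n(fv)_{n+1}\ge(fu)_{n+1}(fv)_n.\tag{4.3}$$
Taking $v=w^{+\ell}$ and $u_k=v_k\mathbf 1_{k\le K}$ proves (b). Since $\mathbf P(\kappa_n^0\le1)=w_1/r_n$ for $n\ge1$, it follows that $A$ is log-convex.

Condition (a) is trivial for $\ell=0$. For $\ell=1$, take $u=w^{+1}$ and $v=C^1$ in (4.3). By (4.1) and (4.2), it is enough that $S_m$ be non-decreasing on the support of $w$.

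We have $S_1=0$. The inequality $S_2=w_1^2/w_2\le 2w_1w_2/w_3=S_3$ is the hypothesis. For $m\ge3$,
$$S_m=2w_1\frac{w_{m-1}}{w_m}+\sum_{i=2}^{m-2}w_i\frac{w_{m-i}}{w_m}.$$
Each ratio is non-decreasing in $m$ because $(w_k)_{k\ge2}$ is log-concave. So $S_m$ is non-decreasing.

Finally let $\ell\ge2$. The ratio $g(k)=w_{\ell+k}/w_{1+k}$ is non-increasing in $k\ge1$ where defined. By (b), $Z_n^\ell/Z^1_n=\mathbf E[g(\kappa_n^1)]$ is non-increasing in $n\ge1$. Therefore
$$Z^\ell_{n+1}/Z^\ell_n\le Z^1_{n+1}/Z^1_n\le r_{n+2}\le r_{n+\ell+1},\qquad n\ge1.$$
For $n=0$, we have $Z_1^\ell/Z_0^\ell=w_{\ell+1}/w_\ell\le\tilde w_1\le r_1\le r_{\ell+1}$. This proves (a). ∎

### 4.3 Proof of Theorem 3

Let $(\mathcal H_N)$ be the statement that $\kappa_0^\ell\le_{\rm st}\dots\le_{\rm st}\kappa^\ell_N$ for all $\ell\ge0$. It holds trivially for $N=1$.

**Lemma 4.2.** *Suppose that $(w_k)_{k\ge1}$ is positive and log-convex, and let $N\ge1$. If $(\mathcal H_N)$ holds and $r_1\le\dots\le r_{N+1}$, then $(\mathcal H_{N+1})$ holds. In particular, if $A$ is log-convex, then (b) holds.*

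*Proof.* For $n,k\ge1$ we have $f_{n,k}=\sum_{j<n}A_{n-1-j}f_{j,k-1}$. So $\kappa_n^\ell$ has the law of $1+\kappa_J^{\ell+1}$, where the independent index $J$ equals $j\in\{0,\dots,n-1\}$ with probability $A_{n-1-j}Z_j^{\ell+1}/Z_n^\ell$.

By Lemma 2.1(1) and $(\mathcal H_N)$, we get $\kappa_N^\ell\le_{\rm st}\kappa_{N+1}^\ell$ as soon as
$$Z^\ell_{N+1}/Z^\ell_N\ge r_N.$$
For $\ell=0$ this is assumed, so $\kappa_N^0\le_{\rm st}\kappa_{N+1}^0$. For general $\ell$, the ratio $Z_n^\ell/A_n$ is the expectation of $w_{\ell+k}/w_k$ at $k=\kappa_n^0$, and this function is non-decreasing on $k\ge1$. Hence $Z_{N+1}^\ell/Z_N^\ell\ge r_{N+1}\ge r_N$. ∎

In Theorem 3, the weights are $w_k=\varepsilon\nu(k)$ for $k\ge1$, where $\varepsilon=(1-p)/p$.

*Proof that 2 implies 1.* The sequence $S_m=\varepsilon\nu^{*2}(m)/\nu(m)$ is non-decreasing. By log-convexity, the terms subtracted in (4.2) are non-increasing in $k$. So $g_\ell(k)=C_k^\ell/w_{\ell+k}$ is non-decreasing in $k\ge0$, for every $\ell\ge1$.

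By (4.1), $r_{n+1}$ is the expectation of $g_1(k)w_{k+1}/w_k$ at $k=\kappa_n^0$. This function is non-decreasing on $k\ge1$. Thus $(\mathcal H_N)$ implies $r_2\le\dots\le r_{N+1}$, and Lemma 4.2 gives (b) by induction.

By (4.1) again, $Z_{n+1}^i/Z_n^{i+1}=\mathbf E[g_{i+1}(\kappa_n^{i+1})]$ is non-decreasing in $n$. Hence so is
$$\frac{A_{n+\ell}}{Z_n^\ell}=\prod_{i=0}^{\ell-1}\frac{Z^i_{n+\ell-i}}{Z^{i+1}_{n+\ell-i-1}}.$$
This is (a), and Corollary 4.1 applies.

*Proof that 1 implies 2.* Let $\varepsilon\to0$ with $n\ge1$ fixed. The star is the only tree of rank $n$ with a single non-leaf vertex, so $A_n$ and $F_n$ both equal $\varepsilon\nu(n)+O(\varepsilon^2)$.

Log-convexity of $A$ then gives $\nu(n)^2\le\nu(n-1)\nu(n+1)$ for $n\ge2$. Since $\nu(n)>0$ for some $n\ge2$, this forces $\nu$ to be positive. Moreover,
$$1-\frac{F_n}{A_n}=\frac1{A_n}\sum_{m=1}^{n-1}F_mA_{n-m}=\varepsilon\,\frac{\nu^{*2}(n)}{\nu(n)}+O(\varepsilon^2),$$
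and the left-hand side is non-decreasing in $n$. ∎

## 5 Application to the tail of the offspring distribution

### 5.1 Proof of Theorem 4(1)

We use Janson's local limit theorem [Jan12, Theorem 7.1]. Let $\pi$ be the critical tilt of $\mu$ if there is one, and the tilt of largest mean otherwise. Let $m\le1$ be its mean. The theorem says that, on every finite subset of $\mathbb U$, the conditioned trees converge in law to the following tree.

- The root is *special*.
- A *normal* vertex has offspring law $\pi$, and its children are normal.
- With probability $k\pi(k)$, a special vertex has $k$ children. A uniformly chosen one is special and the others are normal.
- With the remaining probability $1-m$, a special vertex has infinitely many children, all normal.

Let $\xi\sim\pi$ and $G_\ell=\mathbf E(\xi-\ell)_+$. The limit tree contains none of $(1,1),\dots,(\ell,1)$ with probability $\pi(0)^\ell(G_\ell+1-m)$. Since $\mu$ grows, this number is a lower bound for every $\mathbf{BGW}_n^\mu(D_{\ell,\infty})$.

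Let $Y$ be the size of an unconditioned $\pi$-BGW tree, and let $Y_k$ be a sum of $k$ independent copies of $Y$. At size $j+\ell+1$, the lower bound reads
$$\sum_{k\ge0}\pi(\ell+k)\,\mathbf P(Y_k=j)\ge(G_\ell+1-m)\,\mathbf P(Y=j+\ell+1),\qquad j\ge0,\ \ell\ge1.\tag{5.1}$$
This is trivially true when $j+\ell+1\notin\mathcal N_\mu$. Summing over $j$ gives
$$\mathbf P(\xi\ge\ell)\ge(G_\ell+1-m)\,\mathbf P(Y>\ell).\tag{5.2}$$

*The tilt is critical.* If $m<1$, then $\sum_{\ell\ge1}\mathbf P(Y>\ell)=m/(1-m)$. Summing (5.2) over $\ell\ge1$ gives $m\ge m+G_1\mathbf P(Y>1)$, which is false because $G_1>0$. Hence $m=1$.

*A first bound.* Put $U_\ell=\mathbf E[Y\wedge(\ell+1)]$, which tends to $\mathbf EY=\infty$. Since $\mathbf P(\xi\ge\ell)=G_{\ell-1}-G_\ell$, inequality (5.2) says that $G_\ell\le G_{\ell-1}/(1+\mathbf P(Y>\ell))$. Using $G_0=1$ and $1+x\ge2^x$ on $[0,1]$, we obtain
$$G_\ell\le2^{1-U_\ell}.\tag{5.3}$$
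In particular, we can fix $\ell\ge1$ with $G_\ell U_\ell\le1/2$.

*The sequence $U_n$ is at least of order $\sqrt n$.* For $0<s<1$, put
$$h=1-\mathbf E s^Y,\qquad\chi(k)=(1-h)^k-1+kh.$$
Multiply (5.1) by $1-s^j$ and sum over $j$. This gives
$$G_\ell h-\mathbf E\chi((\xi-\ell)_+)\ge G_\ell\,\mathbf E\bigl[1-s^{(Y-\ell-1)_+}\bigr]\ge G_\ell\bigl(h-(1-s)U_\ell\bigr).$$
Thus $\mathbf E\chi((\xi-\ell)_+)\le(1-s)/2$.

Since $\chi(k+1)-\chi(k)\le kh^2$ and $\mathbf E\xi=1$, we deduce $\mathbf E\chi(\xi)\le(1-s)/2+\ell h^2$. On the other hand, the branching identity $1-h=s\,\mathbf E(1-h)^\xi$ gives
$$\mathbf E\chi(\xi)=(1-h)(1-s)/s\sim1-s\qquad(s\uparrow1).$$
So $h\ge c\sqrt{1-s}$ for some $c>0$ and all $s$ close to $1$.

For $s=1-1/(n+1)$, we have $h\le\mathbf E[1\wedge(1-s)Y]=U_n/(n+1)$. Hence $U_n\ge c\sqrt n$ for large $n$. Now (5.3) and $\pi(n+1)\le G_n$ complete the proof. ∎

### 5.2 Proof of Theorem 4(2)

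**The weights.** Let $z_0=3/2$ and $M=104$. For $t\in[1,z_0]$, we write $y=z_0-t$ throughout. For small $\varepsilon>0$, consider the measure
$$\sigma=\alpha\delta_1+\varepsilon\,e^{-M/y}\,\mathbf 1_{1<t<z_0}\,dt,$$
where $\alpha=1/4-O(\varepsilon)$ is chosen so that $\int y^{-2}d\sigma=1$. Put
$$w_0=1,\qquad w_k=\int t^{k-2}\,d\sigma\quad(k\ge1),\qquad\mu(k)\propto w_kz_0^{-k}.$$
The sequence $(w_k)_{k\ge1}$ is positive and log-convex. Since $\sum_k(1-k)w_kz_0^{-k}=1-\int y^{-2}d\sigma=0$, the distribution $\mu$ is critical. Restricting the integral to $\frac1{4\sqrt k}\le y\le\frac1{2\sqrt k}$ shows that $\mu(k)\ge e^{-C\sqrt k}$.

Conditions (a) and (b) are unchanged when $w_k$ is multiplied by $z_0^{-k}$. It therefore suffices to check them for $w$, with $\varepsilon$ small enough.

**A contour.** We have
$$\Phi_\ell(1/z)=w_\ell+\int\frac{t^{\ell-1}\,d\sigma}{z-t},\qquad R(z):=z\,\Phi_0(1/z)=z+w_1+\int\frac{d\sigma}{z-t}.$$
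The following curve is borrowed from Biane's study of free convolution [Bia97]. Let $\Lambda(z)=\int|z-t|^{-2}d\sigma$, so that $\operatorname{Im}R(z)=(1-\Lambda(z))\operatorname{Im}z$.

On the real line, $\Lambda>1$ exactly on an interval $(z_-,z_0)$ with $z_-<1$. For each $u$ in this interval there is a unique $v>0$ with $\Lambda(u+iv)=1$. These points $z=u+iv$ form a smooth arc $\Gamma$ from $z_-$ to $z_0$, on which $x=R(z)$ is real.

We claim that, for small $\varepsilon$,
$$|z-t|\ge y/2\qquad(z\in\Gamma,\ 1\le t\le z_0).\tag{5.4}$$
Let $\delta=z_0-u$. If $\delta>1/4$, then $|z-1|^2\ge\alpha\ge1/8$ gives $|z-t|\ge1/4\ge y/2$.

If $\delta\le1/4$, then $v>\delta$. Otherwise we would have $|z-t|^2\le y^2-2\delta(y-\delta)$, and convexity of $X\mapsto 1/X$ would give
$$\Lambda(z)\ge1+2\delta\int(y-\delta)y^{-4}d\sigma\ge1+2\delta\,(4\alpha-O(\varepsilon))>1.$$
Hence $|z-t|^2\ge(y-\delta)^2+\delta^2\ge y^2/2$, which proves (5.4).

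Define on $\Gamma$
$$I=\int\frac{d\sigma}{|z-t|^4},\qquad\gamma=\frac1I\int\frac{t\,d\sigma}{|z-t|^4}\ge1,\qquad\lambda=\frac1{I\,|z-\gamma|^2}.$$
By (5.4), the continuous part of $\sigma$ contributes $O(\varepsilon)$ to these integrals, and to $\Lambda$ and $R$, uniformly on $\Gamma$. Consequently, uniformly on $\Gamma$ as $\varepsilon\to0$,
$$|z-1|\to\tfrac12,\qquad x-|z|^2\to0,\qquad\gamma\to1,\qquad\lambda\to1.$$
We may thus assume that $0<x<5/2$ and $\lambda\le2$.

Using $\Lambda(z)=1$, we find on $\Gamma$
$$R'(z)=\int\Bigl(\frac1{|z-t|^2}-\frac1{(z-t)^2}\Bigr)d\sigma=2iv\,I\,(\bar z-\gamma)\ne0.$$
So $x$ parametrizes $\Gamma$, increasing from about $1/4$ to about $9/4$, and
$$\frac{d}{dx}|z-t|^2=2\operatorname{Re}\frac{\bar z-t}{R'(z)}=\lambda(\gamma-t).\tag{5.5}$$

**An integral formula.** For large $|z|$ we have $B(1/R(z))=1/z$. Cauchy's formula on a large circle gives
$$Z_n^\ell=\frac1{2\pi i}\oint\Phi_\ell(1/z)\,R(z)^{n-1}R'(z)\,dz,\qquad n\ge1.$$
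The integrand is holomorphic off $[1,z_0]$. The bound (5.4) also holds in the sector $|\operatorname{Im}z|\ge z_0-\operatorname{Re}z$, which contains $\Gamma$ near $z_0$. So the integrand is bounded near $z_0$ in this sector, and we may shrink the circle onto $\Gamma\cup\overline\Gamma$. This yields
$$Z_n^\ell=\frac1\pi\int x^{n-1}\,v\,H_\ell\,dx\quad(n\ge1),\qquad\text{where}\quad H_\ell=\int\frac{t^{\ell-1}\,d\sigma}{|z-t|^2}.\tag{5.6}$$
For $\ell=0$, this shows that $(A_n)_{n\ge1}$ is log-convex. Together with $r_1\le r_2$ and Lemma 4.2, it proves (b).

**Condition (a) for $n\ge1$.** Let $\ell\ge1$. By (5.6), $Z_n^\ell/A_{n+\ell}$ is the mean of $H_\ell/(x^\ell H_0)$ under the probability measure proportional to $x^{n+\ell-1}vH_0\,dx$. These measures increase stochastically with $n$. It is thus enough to show that $H_\ell/(x^\ell H_0)$ decreases in $x$.

By (5.5),
$$\frac{d}{dx}\log H_\ell=\frac\lambda{H_\ell}\int\frac{(t-\gamma)\,t^{\ell-1}}{|z-t|^4}\,d\sigma\le E_\ell:=\frac1{H_\ell}\int_{t>1}\frac{t^{\ell-1}\,d\sigma}{|z-t|^4}.$$
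The same identity shows that $\frac d{dx}\log H_0\to0$ uniformly as $\varepsilon\to0$. Since $\ell/x\ge2\ell/5$, it suffices to prove that $E_\ell\le\ell/3$.

For $\ell<576$, we have $H_\ell\ge\Lambda(z)=1$, so $E_\ell=O(\varepsilon)$.

For $\ell\ge576$, put $\eta=4/\sqrt\ell\le1/6$. By (5.4), the range $y\ge\eta$ contributes at most $4/\eta^2=\ell/4$ to $E_\ell$. For the remaining range,
$$\int_{y<\eta}\frac{t^{\ell-1}\,d\sigma}{|z-t|^4}\le16\,\varepsilon z_0^{\ell-1}\eta^{-3}e^{-M/\eta},\qquad H_\ell\ge\tfrac14\,\varepsilon z_0^{\ell-1}\eta\,e^{-3\eta\ell-M/(2\eta)}.$$
The second bound comes from the range $2\eta\le y\le3\eta$, using $|z-t|\le2$ and $1-2\eta\ge e^{-3\eta}$. The quotient of the two bounds is $\frac14\ell^2e^{-\sqrt\ell}\le\ell/12$. Hence $E_\ell\le\ell/3$.

**Condition (a) for $n=0$.** We need $w_{\ell+1}/w_\ell\le r_{\ell+1}$ for all $\ell\ge1$. As $\varepsilon\to0$, each $w_k$ with $k\ge1$ tends to $1/4$, and
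$$(A_1,A_2,A_3,A_4)\to\bigl(\tfrac14,\tfrac5{16},\tfrac{29}{64},\tfrac{185}{256}\bigr).$$
For $\ell=1,2$, we have $w_{\ell+1}/w_\ell\to1$, while $r_{\ell+1}\ge r_2\to5/4$. For $\ell\ge3$, we have $w_{\ell+1}/w_\ell\le3/2$, while $r_{\ell+1}\ge r_4\to185/116>3/2$.

So (a) holds for small $\varepsilon$, and $\mu$ grows by Corollary 4.1. ∎
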